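\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{A short proof of Tanovi\'c's theorem on generically stable regular types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\res}{\upharpoonright}
\newcommand{\nor}{\not\perp}
\newcommand{\tp}{\mathrm{tp}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exm}[prop]{Example}

\begin{document}
\maketitle

\begin{abstract}
Tanovi\'c proved that a regular type which is non-orthogonal to a generically stable regular type is itself generically stable, and that non-orthogonality is an equivalence relation on such types. We give a short proof from the definitions. It needs neither the pregeometry of a regular type nor the division into symmetric and asymmetric types. We also show by an example that transitivity can fail for regular types which are merely symmetric.
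\end{abstract}

Pillay and Tanovi\'c \cite{PT} extended the notion of regularity from stable theories to global invariant types in arbitrary theories. They showed that a regular type is either symmetric, and then carries a pregeometry, or asymmetric, and then has its Morley sequences ordered by a definable partial order. In a stable theory non-orthogonality is an equivalence relation on regular types. The main theorem of Tanovi\'c \cite{T} recovers this in any theory, provided that the types are generically stable.

\begin{thm}\label{Tmain}
Let $T$ be a complete first-order theory.

\smallskip
(1) If $\p$ and $\q$ are non-orthogonal regular types and $\p$ is generically stable, then so is $\q$.

\smallskip
(2) The relation $\nor$ is an equivalence relation on the generically stable regular types.
\end{thm}

The difficult step in \cite{T} is to show that a generically stable regular type has weight one. For this, a technical alternative for symmetric regular types is first established, using the pregeometry from \cite{PT} and an array of Morley sequences (Lemma 3.2 there). It is then applied to a product of invariant types (Proposition 3.3). Part (1) is deduced for symmetric $\q$ (Lemma 3.5 and Proposition 3.6). The asymmetric case is excluded by a separate theorem of Moconja and Tanovi\'c \cite[Theorem 5.9]{MT}.

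We obtain weight one from a single observation: a counterexample could be placed \emph{in front of} a longest Morley sequence satisfying a given formula, and would make it longer. The remaining steps are arranged so that symmetry of $\q$ is never needed. Thus the technical alternative, the pregeometry and the theory of asymmetric types all drop out. Our only tools are compactness and automorphisms.

Several ingredients are borrowed. Longest Morley sequences satisfying a formula occur in \cite[Lemma 3.2 and Section 5]{T}, and one is lengthened for another purpose by Adler, Casanovas and Pillay \cite[Lemma 2.3]{ACP}. Our Lemma \ref{Lsame} is a streamlined form of \cite[Lemma 3.5(i)]{T}. The transfer of a Morley sequence from one type to another comes from \cite[Proposition 3.6]{T}; Mennuni \cite[Section 3]{Me} also uses it, to show that domination preserves generic stability. Deducing transitivity from weight one is the classical route in stable theories. Numbered references are to the arXiv versions.

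Section \ref{Sprel} fixes notation and proves the two standard facts about generic stability that we need. Section \ref{Sreg} recalls regularity and contains the proof of weight one. In Section \ref{Sorth} we prove Theorem \ref{Tmain}, and finish with an example answering Question 1 of \cite{T} in the negative.

\section{Preliminaries}\label{Sprel}

We work in a monster model $\bar M$ of $T$. The letters $a,b,c$ stand for finite tuples and $A,B$ for small sets, and $a\equiv b\,(A)$ means $\tp(a/A)=\tp(b/A)$. Formulas may have parameters from $\bar M$. A global type $\p$ is \emph{$A$-invariant} if it is fixed by every automorphism of $\bar M$ over $A$. In that case, whether $a$ realizes the restriction $\p_{\res Ab}$ depends only on $\tp(a,b/A)$. Consequently, if $\p$ and $\q$ are $A$-invariant, all pairs $(a,b)$ with $a\models\p_{\res A}$ and $b\models\q_{\res Aa}$ have the same type over $A$.

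A sequence $(a_i)$ is a \emph{Morley sequence} in the $A$-invariant type $\p$ over $A$ if $a_i\models\p_{\res Aa_{<i}}$ for all $i$. The Morley sequences of a given length are the realizations of one complete type over $A$, and a subsequence of a Morley sequence is again one. We say that a sequence \emph{lies in} a formula if all its terms satisfy that formula.

Global types $\p(x)$ and $\q(y)$ are \emph{orthogonal}, written $\p\perp\q$, if $\p(x)\cup\q(y)$ determines a complete type over $\bar M$. Realizations of global types are taken in a larger monster, to which invariant types extend canonically. If $\p$ is invariant, the pairs with $b\models\q$ and $a\models\p_{\res\bar Mb}$ realize one particular completion of $\p(x)\cup\q(y)$. Hence
\begin{equation}\label{Enor}
\p\nor\q \quad\text{iff}\quad a\not\models\p_{\res\bar Mb}\ \text{ for some $a\models\p$ and $b\models\q$.}
\end{equation}
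For such a pair, $a\not\models\p_{\res Ab}$ holds for every sufficiently large small $A$.

A non-algebraic $A$-invariant type $\p$ is \emph{generically stable over $A$} if, for every Morley sequence in $\p$ over $A$ indexed by an infinite ordinal, each formula is satisfied by either finitely or cofinitely many terms. This property passes to supersets of $A$. The type is \emph{generically stable} if it is so over some $A$. The next two facts are well known; see \cite[Section 1]{ACP} and \cite[Proposition 3.9]{Me}.

\begin{fact}\label{Fbound}
A non-algebraic $A$-invariant type $\p$ is generically stable over $A$ if and only if, for each $\phi(x)\notin\p$, there is a finite bound on the lengths of the Morley sequences in $\p$ over $A$ which lie in $\phi$.
\end{fact}

\begin{proof}
If there is no bound for some $\phi\notin\p$, then by compactness a Morley sequence of length $\omega$ lies in $\phi$. Continue it by $\omega$ further terms, each realizing $\p$ over $A$, the parameters of $\phi$ and all earlier terms. The new terms satisfy $\neg\phi$, so $\p$ is not generically stable over $A$. Conversely, suppose that the bounds exist. For any $\phi$, one of $\phi,\neg\phi$ is outside $\p$, and only finitely many terms of a Morley sequence can satisfy that one.
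\end{proof}

\begin{fact}\label{Fcomm}
Let $\p$ be generically stable over $A$ and let $\q$ be $A$-invariant. If $a\models\p_{\res A}$ and $b\models\q_{\res Aa}$, then $a\models\p_{\res Ab}$.
\end{fact}

\begin{proof}
Take a Morley sequence $(a_i\mid i<\omega)$ in $\p$ over $A$, and $b'\models\q_{\res Aa_{<\omega}}$. Then $a_ib'\equiv ab\,(A)$ for all $i$. So for any $\phi(x,y)\in\tp(a,b/A)$ the sequence lies in $\phi(x,b')$. By Fact \ref{Fbound} we have $\phi(x,b')\in\p$, and by invariance $\phi(x,b)\in\p$.
\end{proof}

\section{Regularity}\label{Sreg}

We use the definition of regularity given in \cite{T}.

\begin{defn}
A non-algebraic $A$-invariant type $\p$ is \emph{regular over $A$} if, whenever $B\supseteq A$ and $a\models\p_{\res A}$,
$$a\not\models\p_{\res B}\quad\text{implies}\quad \p_{\res B}\vdash\p_{\res Ba}.$$
It is \emph{regular} if it is regular over some $A$.
\end{defn}

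This property, too, passes to supersets of $A$. The next proposition says that a generically stable regular type has weight one: its realization cannot depend on both $b$ and $B$ when $b$ is generic over $B$.

\begin{prop}\label{Pwt}
Let $\p$ be regular and generically stable over $A$, let $\q$ be $A$-invariant, and let $B\supseteq A$. Suppose that $a\models\p_{\res A}$ and $a\not\models\p_{\res Ab}$. If $b\models\q_{\res B}$, then $a\models\p_{\res B}$.
\end{prop}

\begin{proof}
Otherwise $a$ satisfies a formula $\phi(x)\notin\p$ with parameters in $B$. By Fact \ref{Fbound} there is a longest Morley sequence $(a_1,\dots,a_n)$ in $\p$ over $A$ lying in $\phi$. Since $b\models\q_{\res B}$, after moving this sequence by an automorphism over $B$ we may assume that $b\models\q_{\res Ba_1\dots a_n}$.

For each $i$, Fact \ref{Fcomm} applied over $Aa_{<i}$ shows that $a_i$ realizes $\p_{\res Aba_{<i}}$. As $a$ does not realize this type, regularity gives $a_i\models\p_{\res Aba_{<i}a}$. Therefore $(a,a_1,\dots,a_n)$ is a Morley sequence in $\p$ over $A$. It lies in $\phi$, contradicting the maximality of $n$.
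\end{proof}

\section{Orthogonality}\label{Sorth}

When $\q$ is regular as well, the implication in Proposition \ref{Pwt} can be reversed.

\begin{lem}\label{Lsame}
Let $\p$ and $\q$ be regular over $A$, with $\p$ generically stable over $A$. Suppose that $a\models\p_{\res A}$, $b\models\q_{\res A}$ and $a\not\models\p_{\res Ab}$. Then for every $B\supseteq A$:
$$a\models\p_{\res B}\quad\text{if and only if}\quad b\models\q_{\res B}.$$
\end{lem}

\begin{proof}
The ``if'' part is Proposition \ref{Pwt}. For the other part assume $a\models\p_{\res B}$, and choose $a'b'\equiv ab\,(A)$ with $b'\models\q_{\res B}$. Proposition \ref{Pwt} gives $a'\models\p_{\res B}$, so after an automorphism over $B$ we may assume $a'=a$.

If $b\not\models\q_{\res B}$, then $b'\models\q_{\res Bb}$ by regularity of $\q$. Proposition \ref{Pwt}, applied to the pair $(a,b')$ and the set $Bb$, now gives $a\models\p_{\res Bb}$. This contradicts $a\not\models\p_{\res Ab}$.
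\end{proof}

\noindent{\em Proof of Theorem \ref{Tmain}.}
(1) Choose $A$ over which both types are regular and $\p$ is generically stable. By (\ref{Enor}), after enlarging $A$ there is a complete type $s(x,y)$ over $A$ whose realizations $(a,b)$ satisfy the hypotheses of Lemma \ref{Lsame}. We check the condition of Fact \ref{Fbound} for $\q$.

Fix $\phi(y)\notin\q$, and let $B\supseteq A$ contain its parameters. By Lemma \ref{Lsame} the set $s(x,y)\cup\{\phi(y)\}\cup\p_{\res B}(x)$ is inconsistent. By compactness there is $\psi(x)\notin\p$ such that
$$s(x,y)\cup\{\phi(y)\}\vdash\psi(x).$$
Let $(b_1,\dots,b_n)$ be a Morley sequence in $\q$ over $A$ lying in $\phi$. Choose $a_i$ with $(a_i,b_i)\models s$; then $(a_1,\dots,a_n)$ lies in $\psi$. By Lemma \ref{Lsame}, $a_i$ realizes $\p_{\res Ab_{<i}}$. None of $a_1,\dots,a_{i-1}$ realizes this type, because $a_j\not\models\p_{\res Ab_j}$. Applying regularity of $\p$ to them in turn, we get $a_i\models\p_{\res Ab_{<i}a_{<i}}$. So $(a_1,\dots,a_n)$ is a Morley sequence in $\p$ over $A$, and $n$ is at most the bound which Fact \ref{Fbound} provides for $\p$ and $\psi$. Hence $\q$ is generically stable.

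\smallskip
(2) The relation $\nor$ is symmetric by definition. It is reflexive because, for non-algebraic $\p$, the set $\p(x)\cup\p(y)$ is consistent with both $x=y$ and $x\neq y$.

For transitivity, let $\q\nor\p$ and $\p\nor\rr$, and suppose that $\q\perp\rr$. By (\ref{Enor}) there are $a\models\p$, $b\models\q$ and $c\models\rr$ with $a\not\models\p_{\res\bar Mb}$ and $a\not\models\p_{\res\bar Mc}$. The same $a$ can be used twice, since all realizations of $\p$ are conjugate over $\bar M$. From $\q\perp\rr$ and (\ref{Enor}) we get $b\models\q_{\res\bar Mc}$. Take $A$ over which $\p$ is regular and generically stable and $\q$ is invariant, and so large that
$$a\not\models\p_{\res Ab}\quad\text{and}\quad a\not\models\p_{\res Ac}.$$
We also have $a\models\p_{\res A}$ and $b\models\q_{\res Ac}$. A realization of $\tp(a,b,c/A)$ in $\bar M$ therefore contradicts Proposition \ref{Pwt}, with $B=Ac$. \qed

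\bigskip
In the proof of transitivity only the middle type had to be regular and generically stable. Question 1 of \cite{T} asks whether $\nor$ is an equivalence relation on all symmetric regular types. Here a type is \emph{symmetric} if the type of a two-term Morley sequence over $\bar M$ is unchanged when the terms are swapped. The following example, which plays no part in the proof above, shows that the answer is no.

\begin{exm}
Consider the finite graphs with edge relation $E$ whose vertices are partitioned by unary predicates $P_1,P_2,P_3$, and in which every edge joins $P_2$ to $P_1\cup P_3$. They form a free amalgamation class, and the theory of its Fra\"iss\'e limit eliminates quantifiers. For $i=1,2,3$ let $\p_i(x)$ be the global type determined by
$$\{P_i(x)\}\cup\{x\neq m\wedge\neg E(x,m)\mid m\in\bar M\}.$$
Each $\p_i$ is non-algebraic, $\emptyset$-invariant and symmetric.

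Each $\p_i$ is also regular over $\emptyset$. Indeed, suppose that $a\in P_i$ does not realize $(\p_i)_{\res B}$. Then $a$ belongs to $B$ or has a neighbour in $B$, so $(\p_i)_{\res B}\vdash x\neq a$. Moreover $P_i(x)\vdash\neg E(x,a)$. Hence $(\p_i)_{\res B}\vdash(\p_i)_{\res Ba}$.

Now $\p_1\nor\p_2$ and $\p_2\nor\p_3$, because in both cases the union of the two types leaves $E(x,y)$ undecided. But $\p_1(x)\cup\p_3(y)$ decides every atomic formula, so $\p_1\perp\p_3$.
\end{exm}

\end{document}
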